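\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\eK}{\mathsf K}
\newcommand{\eE}{\mathsf E}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{Dynamics of the pinching parameter in\\ 2+1 dimensional universes of higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The York time evolution of a narrow bridge in a closed (2+1)-dimensional vacuum universe of genus $g\ge2$ is derived from the Einstein equations with cosmological constant. Up to a controlled error, the pinching parameter and the period of the holomorphic quadratic differential obey a closed Hamiltonian system given by complete elliptic integrals. The constants in the error bound do not depend on the genus, the cosmological constant or the size of the momenta. The system is integrated explicitly, and its solutions are proved to follow the true evolution. For a double torus with three narrow bridges this determines the motion of all degrees of freedom.
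\end{abstract}

\section{Introduction}

The uniformization theorem divides closed (2+1)-dimensional universes into the sphere, the torus and the surfaces of higher genus. Since the vacuum equations leave no local degree of freedom, only the global shape can evolve. Moncrief \cite{Mon} and Hosoya and Nakao \cite{HN} reduced this evolution to a Hamiltonian system over Teichm\"uller space. The time is the mean curvature (York time), the momentum is a holomorphic quadratic differential (HQD), and the Hamiltonian is the area of the slice. For the torus the system is solved by geodesics of the Poincar\'e metric \cite{HN,FS}.

For higher genus the spacetimes are classified by their holonomy \cite{Wit,Mess}, and the York time evolution exists globally \cite{AMT}. The Hamiltonian, however, is defined through a nonlinear elliptic equation which has no solution in closed form \cite{Car}. The motion has been studied by perturbation around the solutions with static moduli \cite{OI}, and its limit at the initial singularity is studied in \cite{BG,And,Bel,Mond,BMM}. Puzio \cite{Puz} expressed the Hamiltonian by the energy of a harmonic map, and suggested computing it asymptotically for a double torus which pinches into two tori.

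Siino \cite{S1,S2} took up this regime. He expanded the HQDs of two sewn tori in the pinching parameter and inserted the affine stretching along one HQD into the action. The result was a particle on the Poincar\'e disk with a central force, which was integrated numerically for one initial condition. The stretching is an ansatz there, and its distance from a solution of the Einstein equations is not estimated. Also, the force comes from the spatial curvature, whose integral is a constant by the Gauss--Bonnet theorem.

In the present article we obtain the motion of the pinching parameter without an ansatz, for every genus $g\ge2$, every cosmological constant and momenta of any size. Theorem 1 gives the equations of motion with a universal error bound, Theorem 2 integrates them, and Theorem 3 bounds the difference from the true solution. The rotationally symmetric metric on a cylinder which we use for comparison is not new. Wolf \cite{Wolf} used such solutions as models for degenerating harmonic maps, and Kaushal, Prabhakar and Wadia \cite{KPW} reduced the maximally sliced two-sided BTZ black hole to one degree of freedom. What we add is the general solution of the bridge system and the proof that it governs a closed universe, which has no such symmetry.

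In the next section we define the pinching parameter and its momentum. In the third section we derive and solve the equations of motion and apply them to the double torus. The final section gives a summary and discussion, and the elliptic estimates are proved in the appendix. Throughout, $C$, $c$ and the constants in $O(\cdot)$ are universal, and may change from line to line.

\section{pinching parameter and holomorphic quadratic differential}

Let $\Sigma$ be a closed Riemann surface of genus $g\ge2$, and $\gamma$ a simple closed curve whose hyperbolic length $\ell$ is small. The covering surface which corresponds to $\gamma$ is the cylinder
\begin{equation}
z=x+iy,\qquad 0<x<M,\qquad y\sim y+1,\qquad M=\pi/\ell .
\end{equation}
We write $d=\min(x,M-x)$, and $\av{\cdot}$ for the mean over $y$. The hyperbolic metric is $\rho|dz|^2$ with $\rho=\ell^2/\sin^2\ell d\ge d^{-2}$. By the collar lemma \cite{Bus}, the part $\sin\ell d>\tanh(\ell/2)$, and hence the part $d>1/2$, is embedded in $\Sigma$. This is the bridge.

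To measure the twist, fix two elements of $\pi_1(\Sigma)$ whose attracting fixed points lie on opposite sides of the axis of $\gamma$. These are points $z_-$ and $z_+$ on the edges $x=0$ and $x=M$ of the strip which covers the cylinder. We put
\begin{equation}
\zeta=z_+-z_-=M+i\Theta
\end{equation}
and call $e^{-2\pi\zeta}$ the pinching parameter. A Dehn twist changes $\Theta$ by $\pm1$. If $\Sigma$ is made from fixed surfaces by sewing with $z_1z_2=\epsilon$, then $2\pi M=-\log|\epsilon|$ up to a bounded term \cite{Wol90}. The parameter $\epsilon$ itself changes by a bounded factor with the choice of local coordinates.

An HQD on $\Sigma$ lifts to $Q(z)dz^2$. Its period $P=\av{Q}$ does not depend on $x$. In the expansion $Q=\sum_l c_le^{2\pi lz}$ we have $|c_l|e^{2\pi lx}\le\av{|Q|}(x)$. Integrating this over $1/2<x<1$ for $l<0$, and over the opposite end for $l>0$, we get
\begin{equation}
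|Q-P|+|Q_z|\le C\|Q\|_1e^{-2\pi d}\quad(d\ge2),\qquad \|Q\|_1=\int_\Sigma|Q| .\label{fourier}
\end{equation}

\subsection{deformation of the bridge}

Let the complex structure depend smoothly on a parameter $s$, with infinitesimal Beltrami coefficient $\mu$. By \cite{AB} the coordinate $z$ of a fixed point of the surface moves with a velocity $F$ which is continuous on the closed cylinder and satisfies $F_{\bar z}=\mu$. Its real part is constant on each edge, and $\dot\zeta=F(z_+)-F(z_-)$, where the dot is $d/ds$.

The mean satisfies $\av{F}_x=2\av{\mu}$. The remainder $\tilde F=F-\av{F}$ is imaginary on the edges, so it extends by reflection to a bounded function on the infinite cylinder, with zero mean and $|\tilde F_{\bar z}|\le2\sup|\mu|$. On functions of zero mean, $\partial_{\bar z}$ is inverted by convolution with the integrable kernel $\coth\pi z-\operatorname{sgn}x$. Therefore
\begin{equation}
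|F-\av{F}|\le C\sup|\mu|,\qquad \dot\zeta=2\int_0^M\av{\mu}\,dx+O(\sup|\mu|).\label{var}
\end{equation}

\section{dynamics of a narrow bridge}

\subsection{ADM-equations}

We consider a vacuum spacetime, $R_{\mu\nu}=2\Lambda g_{\mu\nu}$, sliced by closed surfaces of constant mean curvature. The spatial metric and the extrinsic curvature are
\[
h=e^{2\lambda}|dz|^2,\qquad K=\sigma h+\re(q\,dz^2),
\]
with $\sigma>0$ for expansion. The momentum constraint says that $q\,dz^2$ is an HQD. With $\kappa=\sigma^2-\Lambda$ and the flat Laplacian $\Delta$, the Hamiltonian constraint is $\Delta\lambda=\kappa e^{2\lambda}-|q|^2e^{-2\lambda}$. Its integral over $\Sigma$ shows $\kappa>0$. For $\Lambda\ge0$ we orient the time so that $\sigma>0$. We use the time $s=-\log(\sigma+\sqrt\kappa)$, for which
\[
\dot\sigma=-\sqrt\kappa,\qquad (\log\sqrt\kappa)\dot{}=-\beta,\qquad \beta=\sigma/\sqrt\kappa .
\]
Here $\beta\ge1$ for $\Lambda>0$, $\beta=1$ for $\Lambda=0$, and $\beta=-\tanh(s-\mathrm{const})$ for $\Lambda<0$.

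The evolution equations with lapse $N$ and shift $V$ are
\begin{align}
\dot h_{ab}&=2NK_{ab}+{\cal L}_Vh_{ab},\label{ev1}\\
\dot K_{ab}&=\nabla_a\nabla_bN-N\big({}^{(2)}\!R_{ab}+K_{ab}\tr K-2K_{ac}K^c{}_b-2\Lambda h_{ab}\big)+{\cal L}_VK_{ab}.\label{ev2}
\end{align}
We introduce the scaled variables
\[
H=e^{2u}=\kappa e^{2\lambda},\qquad Q=\sqrt\kappa\,q,\qquad L=|Q|^2/H,\qquad n=1-\nu=\sqrt\kappa\,N .
\]
The constraint and the equation for $\tr K$ become
\begin{equation}
\Delta u=H-L,\qquad -\Delta\nu+2(H+L)\nu=2L .\label{ell}
\end{equation}
Let $\theta=\max_\Sigma|Q|/H$. The maximum principle on $\Sigma$, applied to $\log(|Q|/H)$, $\log(H/\rho)$ and $\nu$, gives the known bounds (compare \cite[Lemma 3.3]{AMT})
\begin{equation}
\theta\le1,\qquad H\ge\rho,\qquad 0\le\nu\le\theta^2/(1+\theta^2).\label{mp}
\end{equation}
The area $A$ of the slice satisfies $\kappa A=4\pi(g-1)+\int_\Sigma L$ and $\|Q\|_1\le\theta\kappa A$. The rest of the universe will enter our estimates only through $\theta$ and
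\begin{equation}
D=\log(\kappa A)>2,\qquad \dot D=-2\beta\bar\nu,\label{D}
\end{equation}
where $\bar\nu\in[0,1/2]$ is the area average of $\nu$. We put $\delta=D/M$, and define the momentum of the bridge by $p=\av{q}=P/\sqrt\kappa$.

By (\ref{ev1}), the flow along the normals has $\mu=n\bar Q/H$. In the coordinate $z$ the shift is $V=-F$. The $zz$ components of (\ref{ev1}) and (\ref{ev2}) give
\[
\sqrt\kappa\,\dot q=2n_{zz}-4u_zn_z-FQ_z-2F_zQ .
\]
We average over $y$, using $\partial_z=\partial_{\bar z}-i\partial_y$. Then $2\av{n_{zz}}=\frac12\av{\Delta n}=\av{(H+L)n-H}$ and $\av{FQ_z+2F_zQ}=2\av{nL}+i\av{FQ_y}$. Together with (\ref{var}) we have
\begin{align}
\dot\zeta&=2\int_0^M\av{n\bar Q/H}\,dx+O(\theta),\label{ex1}\\
\sqrt\kappa\,\dot p&=-\av{H\nu+Ln}+4\av{u_z\nu_z}-i\av{FQ_y},\label{ex2}
\end{align}
where (\ref{ex2}) holds on any circle $x=\mathrm{const}$.

\subsection{gravitational action for the bridge}

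Now we replace $Q$ by its period $P$ and solve (\ref{ell}) on the whole cylinder. Let $\eK(k)$ and $\eE(k)$ be the complete elliptic integrals, and $k'^2=1-k^2$. Define $k\in[0,1)$ and $a$ by
\begin{equation}
Z=PM^2,\qquad |Z|=4k\eK^2,\qquad a=4\eK^2/M^2 ,\label{kdef}
\end{equation}
so that $|P|=ak$. The functions
\begin{equation}
H_0=e^{2u_0}=\frac{a}{\sn^2(\sqrt a\,x,k)},\qquad L_0=\frac{|P|^2}{H_0}=ak^2\sn^2(\sqrt a\,x,k)
\end{equation}
satisfy
\begin{equation}
u_0''=H_0-L_0,\qquad u_0'^2=H_0+L_0-B,\qquad B=a(1+k^2).\label{B}
\end{equation}
The lapse equation is solved by $\nu_0=1-n_0=|P|\,\partial u_0/\partial|P|$, taken at fixed $M$, which vanishes at both ends. By (\ref{B}),
\[
\big(-\partial_x^2+2(H_0+L_0)\big)H_0^{-1}=4(B-L_0)/H_0\ge4a/H_0 ,
\]
so the maximum principle gives
\begin{equation}
0\le H_0\nu_0\le ak^2/2 .\label{nu0}
\end{equation}

Put $X=\log|Z|$. The formulae $d\eK/dk=(\eE-k'^2\eK)/(kk'^2)$ and $d\eE/dk=(\eE-\eK)/k$ give $dX/dk=(2\eE-k'^2\eK)/(kk'^2\eK)$. On the middle circle $x=M/2$ we have $H_0=a$ and $\nu_0=d\log\eK/dX$, so the lapse there is
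\[
n_c=\frac{\eE}{2\eE-k'^2\eK}.
\]
We define three odd functions of $k$,
\begin{equation}
r=\frac{\eK-\eE}{k\eK},\qquad w=\frac{1-k'^2n_c}{k},\qquad v=\frac{r+w}{2}.
\end{equation}
The same formulae give $w=r+2\,dr/dX$. Therefore the function
\begin{equation}
{\cal A}(M,|P|)=\int_0^ML_0\,dx=\frac{4\eK(\eK-\eE)}{M}=|P|Mr\label{ham}
\end{equation}
has the derivatives
\begin{equation}
\frac{\partial{\cal A}}{\partial|P|}=2|P|\int_0^M\frac{n_0}{H_0}dx=Mv,\qquad
\frac{\partial{\cal A}}{\partial M}=|P|w=(H_0\nu_0+L_0n_0)\big|_{x=M/2}.\label{der}
\end{equation}
Since ${\cal A}/\kappa$ is the excess area of this model, it suggests the reduced action
\begin{equation}
S=\frac1{8\pi G}\int\Big[\re(p\,\dot\zeta)-\frac{{\cal A}(M,\sqrt\kappa\,|p|)}{\sqrt\kappa}\Big]ds .
\end{equation}
With $\psi=\arg p$, its equations of motion are
\begin{equation}
\dot\zeta=Mv(k)\,e^{-i\psi},\qquad \dot p=-|p|\,w(k).\label{model}
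\end{equation}
We call (\ref{model}) the bridge system.

We shall need the following properties of its coefficients:
\begin{equation}
0\le r\le k\le w<1,\qquad 1-r\ge\frac1{2\eK},\qquad \Big|\frac{dr}{dX}\Big|+\Big|\frac{dw}{dX}\Big|\le\frac{Ck}{\eK}.\label{prop}
\end{equation}
The first follows from $\eE\ge k'^2\eK$ and from $1-k^2/2\le n_c\le1$, which is (\ref{nu0}). For the second, $k\eK(1-r)=\eE-(1-k)\eK$ vanishes at $k=0$ and has the derivative $\eE/(1+k)\ge1/2$. The third follows from the standard expansions of $\eK$ and $\eE$, which may be differentiated. They give $r\sim k/2$ and $w\sim3k/2$ as $k\to0$, and $r=1-1/\eK+O(k'^2\eK)$ and $w=1+O(k'^2\eK)$ as $k\to1$.

\subsection{equations of motion in a closed universe}

To justify the bridge system we compare the true solution of (\ref{ell}) with $u_0$ and $\nu_0$. The following is proved in the appendix.

\begin{lemma}
There are universal constants $C_1$, $C_2$ such that the following holds when $d_1=C_1D$ and $M\ge C_2d_1$. We have $k\le C\theta$ and $1+a\le e^{d_1}$. On $d\ge d_1$,
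\[
|Q-P|+|Q_z|\le\theta e^{-\pi d},\qquad |u-u_0|\le2\Omega,\qquad|\nu-\nu_0|\le C\theta^2\Omega ,
\]
where $\Omega(x)$ satisfies $0<\Omega\le\min(1,Cd_1/d)$ and $\int_{d\ge d_1}\min(1,ad^2)\,\Omega\,dx\le Cd_1$. On the middle circle,
\[
|\nabla u|\le C\sqrt a\,\delta,\qquad|\nabla\nu|\le C\theta^2\sqrt a\,\delta,\qquad|u_y|+|u_{xy}|\le e^{-5M/4}.
\]
\end{lemma}

Consider first (\ref{ex1}). On $d<d_1$ both $|n\bar Q/H|$ and $|n_0\bar P/H_0|$ are at most $C\theta$. On $d\ge d_1$ we have $|P|/H_0\le k\min(1,ad^2)$, and hence
\[
\Big|\frac{n\bar Q}{H}-\frac{n_0\bar P}{H_0}\Big|\le\theta d^2e^{-\pi d}+C\theta\min(1,ad^2)\,\Omega .
\]
So the two integrals differ by $O(\theta D)$, and (\ref{der}) evaluates the second one.

Next we take (\ref{ex2}) on the middle circle, where $\Omega\le C\delta$. By the Lemma, (\ref{nu0}) and (\ref{der}), the first term is $-|P|w+O(\theta^2a\delta)$, and it is real. The second term is $O(\theta^2a\delta^2)$, and its imaginary part is
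\[
-\av{u_x\nu_y+u_y\nu_x}=\av{u_{xy}\nu-u_y\nu_x}=O\big(\theta^2(1+\sqrt a)e^{-5M/4}\big).
\]
In the third term $F$ can be replaced by $F-\av F$, so it is $O(\theta^2e^{-\pi M/2})$ by (\ref{var}). We have proved the main estimate.

\begin{theorem}
For every vacuum solution of genus $g\ge2$ with any $\Lambda$, every simple closed curve $\gamma$, and every time at which $M\ge CD$,
\begin{equation}
\big|\dot\zeta-Mve^{-i\psi}\big|\le C\theta D,\qquad
\big|\sqrt\kappa\re\dot p+|P|w\big|\le C\theta^2a\,\delta,\qquad
\big|\sqrt\kappa\im\dot p\big|\le\theta^2e^{-M}.\label{main}
\end{equation}
\end{theorem}

The main terms have the sizes $Mk$ and $ak^2$. Thus the relative error is $O(D/M)$ whenever $k$ is comparable with $\theta$, and in particular whenever $k$ is of order one. No assumption is made on the rest of the surface, which may have other narrow bridges.

\subsection{solution by elliptic integrals}

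In this subsection we study the bridge system (\ref{model}) itself. Write $p=p_r+ij$. Clearly $j$ is constant. Regard $B$ as a function of $M$ and $|P|$. Differentiation and scaling give $B_{|P|}=2w$ and $MB_M=4|P|w-2B$. In terms of $n_c$,
\[
kv=1-\frac{k'^2n_c^2}{2n_c-1},\qquad 1+k^2-2kw=k'^2(2n_c-1),
\]
and the product of these two expressions is $k^2(1-w^2)$. Hence
\begin{equation}
B_{|P|}=2w,\qquad MvB_M=-2|P|(1-w^2).\label{Bid}
\end{equation}
Since $\dot M=Mv\cos\psi$ and $|P|\dot{}=-|P|(\beta+w\cos\psi)$, it follows that
\begin{equation}
m=B-2\sigma p_r
\end{equation}
is a second constant. With $\varrho^2=H_0/\kappa$, equation (\ref{B}) reads
\[
u_0'^2=(\sigma\varrho-p_r/\varrho)^2-(\Lambda\varrho^2+m-j^2/\varrho^2).
\]
The last bracket is, up to sign, the metric function of the BTZ family \cite{BTZ}, so $m$ and $j$ play the roles of mass and angular momentum.

Now fix $m$ and $j$, and use $(\sigma,p_r)$ as variables, so that $B=m+2\sigma p_r$ and $|P|^2=\kappa(p_r^2+j^2)$. At each $\sigma$ the allowed values of $p_r$, those with $B>2|P|$, form an interval. Taking $t=u_0'$ as the variable of integration in (\ref{B}), we get
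\begin{equation}
M=\int_{-\infty}^\infty\frac{dt}{R},\qquad R=\sqrt{\xi^2-4|P|^2},\qquad \xi=t^2+B .\label{Mint}
\end{equation}
Put $I_0=\int R^{-3}dt$ and $I_1=\int\xi R^{-3}dt$, which are positive. Then $dM=-I_1\,dB+4|P|I_0\,d|P|$, and comparison with (\ref{Bid}) gives
\begin{equation}
wI_1=2|P|I_0,\qquad 2|P|(1-w^2)I_1=Mv .\label{Iid}
\end{equation}
The remaining constants are built from the elliptic integrals
\begin{equation}
U=\int_{-\infty}^\infty\frac{p_r(t^2+m)-2\sigma j^2}{(t^2+m)^2+4\Lambda j^2}\,\frac{dt}{R},\qquad
Y=2j\int_{-\infty}^\infty\frac{\sigma(t^2+m)+2\Lambda p_r}{(t^2+m)^2+4\Lambda j^2}\,\frac{dt}{R}.\label{UY}
\end{equation}
Their form is suggested by the twists of the left and right hyperbolic metrics of a slice \cite{KS}, but we verify their properties directly.

Let $\iota$ be either root of $\iota^2=-\Lambda$, and put
\[
b=m+2\iota j,\qquad \eta=-2(\sigma j+\iota p_r),\qquad \xi_0=B-b .
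\]
Then $\eta^2+\xi_0^2=4|P|^2$. For $\Lambda\le0$ this implies $b\ge B-2|P|>0$. So the denominators in (\ref{UY}) do not vanish unless $\Lambda>0$, $j=0$ and $m\le0$, a case which we treat below. We have
\[
-Y-2\iota U=\int\frac{\eta}{R}\,\frac{dt}{t^2+b}.
\]
From $R^2+\eta^2=(t^2+b)(\xi+\xi_0)$ and $R\,dR=(t^2+b)\,dB-\eta\,d\eta$, at fixed $t$, we find
\[
d\Big(\frac\eta R\Big)=(t^2+b)\,\frac{(\xi+\xi_0)\,d\eta-\eta\,dB}{R^3}.
\]
Moreover $\xi_0\,d\eta-\eta\,dB=4\kappa j\,dp_r+4\iota|p|^2d\sigma$. Integrating, and separating the even and odd parts in $\iota$, we obtain
\begin{equation}
dU=I_1\,dp_r-2|p|^2I_0\,d\sigma,\qquad dY=-4\kappa jI_0\,dp_r+2jI_1\,d\sigma .\label{dUY}
\end{equation}
This holds also for $\Lambda=0$ by continuity. In the excluded case, $p_r>0$ and $p_r/R=1/(2\sqrt\Lambda)$ at $t^2=-m$. There we define $Y=0$ and
\[
U=\int\Big(\frac{p_r}{R}-\frac1{2\sqrt\Lambda}\Big)\frac{dt}{t^2+m}.
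\]
This integral converges, and the subtracted constant does not affect (\ref{dUY}).

Along (\ref{model}) we have $\dot p_r=-|p|w$ and $\dot\sigma=-\sqrt\kappa$. Then (\ref{Iid}) and (\ref{dUY}) give $\dot U=0$ and $\dot Y=-Mvj/|p|=\dot\Theta$. Since $\partial U/\partial p_r=I_1>0$, we arrive at the general solution.

\begin{theorem}
For every $\Lambda$, the quantities $j$, $m$, $U$ and $\Theta-Y$ are constant along the bridge system. At each York time, $p_r$ is the unique solution of $U(\sigma,p_r)=\mathrm{const}$. The modulus $M$ is then given by (\ref{Mint}), and the twist by $\Theta=Y+\mathrm{const}$.
\end{theorem}

The shape of the orbits is seen from (\ref{model}) directly. Putting $\cos\psi=-\tanh\chi$, we have
\begin{equation}
\dot\chi=w,\qquad \dot X=-\beta-r\tanh\chi,\qquad \dot M=-Mv\tanh\chi .\label{polar}
\end{equation}
So $M$ has at most one turning point, which is a maximum. In the Poincar\'e metric $|d\zeta|/M$ the orbit has speed $v<1$ and geodesic curvature $(w/v-1)|\sin\psi|$. For $k\to1$ this curvature vanishes and ${\cal A}\sim|P|M$, as for the torus. For $k\to0$ the curvature tends to $\frac12|\sin\psi|$ and ${\cal A}\sim|P|^2M^3/2\pi^2$. This is the kinetic energy of $|d\zeta|^2/M^3$, the form of the Weil--Petersson metric near a node \cite{Mas}. Thus the deviation from a geodesic is governed by the momentum, and no point of the disk acts as a center of force.

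As an example, let $\Lambda=0$, $j=0$ and $p\ne0$, and give $k$ the sign of $p$. Then $m=a(1-k)^2$, and $\dot X=r-1$ becomes
\[
\frac{d\log\sigma}{dk}=\frac{2\eE-k'^2\eK}{k'^2\,[\eE-(1-k)\eK]}.
\]
The solution is
\begin{equation}
\sigma=\sigma_1\Big(\frac{\eE(k)}{1-k}-\eK(k)\Big),\qquad M=\frac{2(1-k)\eK(k)}{\sqrt m},\label{example}
\end{equation}
with a constant $\sigma_1$ of the same sign as $k$. In the far future $k\to0$ and $M\to\pi/\sqrt m$. Toward the initial singularity $M$ grows like $\sigma$ if $k<0$, and decreases like $\sigma^{-1}\log\sigma$ if $k>0$.

\subsection{comparison with the true evolution}

Take a vacuum solution between the times $s_i$ and $s_f$, in either order. Let starred quantities belong to the solution of the bridge system with the same $\zeta$ and $p$ at $s_i$. We measure the interval by
\[
T=|s_f-s_i|+\tfrac12\max\{0,\log(\kappa_f/\kappa_i)\},
\]
which is logarithmic in the York time for large $|\sigma|$.

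\begin{theorem}
There is a universal $C$ such that the following hold on the whole interval.

{\rm(a)} If $M_i\ge Ce^{CT}D_i$, then
\[
|\zeta-\zeta_*|\le Ce^{CT}D_i,\qquad |Z-Z_*|\le Ce^{CT}(1+|Z_*|)D_i/M_i .
\]

{\rm(b)} Let $p(s_i)\ne0$ and $\delta_*=(D_i+T)/\min(k_*M_*)$. If $C(1+T)^C\delta_*\le1$, then
\[
\Big|\log\frac M{M_*}\Big|+\frac{|p-p_*|}{|p_*|}+\frac{|\Theta-\Theta_*|}{\max M_*}\le C(1+T)^C\delta_* .
\]
\end{theorem}

\begin{proof}
As long as Theorem 1 applies, $\dot M/M=v\cos\psi+e_2$ and
\begin{equation}
\dot Z=-\beta Z+{\cal F}(Z)-e_1+2e_2Z+ie_3,\qquad {\cal F}=-|Z|w+2Zv\cos\psi ,\label{Zeq}
\end{equation}
with real errors $|e_1|\le C\delta\eK^2$, $|e_2|\le C\delta$ and $|e_3|\le M^2e^{-M}$. By (\ref{prop}), ${\cal F}$ is globally Lipschitz, and $ve^{-i\psi}$ has derivative at most $C/(1+|Z|)$ as a function of $Z$. Let $\tau=|s-s_i|$, and let $\beta_1=\max\{0,-\beta\,ds/d\tau\}$. Then $\int\beta_1d\tau\le T$, and $D\le D_i+T$ by (\ref{D}).

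(a) Since $|\dot M|\le CM$, we have $\delta\le e^{CT}D_i/M_i$, so Theorem 1 applies throughout. We have $\eK^2\le C(1+|Z|)$. Therefore the ratio $J=|Z-Z_*|/(1+|Z_*|)$ satisfies $dJ/d\tau\le(C+\beta_1)J+C\delta$, and Gronwall's inequality gives the second estimate. The first follows in the same way from
\[
|\dot\zeta-\dot\zeta_*|\le|\zeta-\zeta_*|+CM_*J+CD,\qquad M_*\le e^TM_i .
\]

(b) We work on the largest interval starting at $s_i$ on which $|\log(M/M_*)|\le1$ and $|X-X_*|\le1$. There $\delta/k\le C\delta_*$, so Theorem 1 applies and $\hat e=e_1/|Z|=O(\delta_*)$.

First we remove $e_3$. Regard $\hat e$ and $e_2$ as given functions of $s$, and let $\tilde Z$ solve
\[
\dot{\tilde Z}=-\beta\tilde Z+{\cal F}(\tilde Z)-\hat e|\tilde Z|+2e_2\tilde Z
\]
with the same initial value. With $M_1=\min M_*$, Gronwall's inequality gives $|Z-\tilde Z|\le Ce^{CT-M_1/4}$. On the other hand $|Z_*|\ge k_*\ge e^{-T}/M_1$, $T\le\delta_*M_1$ and $\delta_*\ge1/M_1$. Since $\delta_*$ is small, $|Z-\tilde Z|\le\delta_*|Z_*|$.

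The sign of $\im\tilde Z$ is preserved, and the variables $\tilde\chi$, $\tilde X$ of $\tilde Z$ obey the first two equations of (\ref{polar}) up to $O(\delta_*)$. Put $J_1=|\tilde X-X_*|+|\tilde\chi-\chi_*|$. (If $j=0$ initially, both angles are constant and the terms with $\chi$ are omitted.) While $J_1\le1$, (\ref{prop}) gives
\begin{equation}
dJ_1/d\tau\le C\big(k_*\sech^2\chi_*+k_*/\eK_*\big)J_1+C\delta_* .\label{J1}
\end{equation}
Since $\dot\chi_*=w\ge k_*$, the first term in the bracket has integral at most $2$.

For the second term, let $X_T$ be the value of $X$ at which $\eK=2+T$. The times with $X_*\ge X_T$ contribute at most $1$. The function $\Phi(X)=\int_{-\infty}^{\min(X,X_T)}k\,dX$ lies between $0$ and $C\log(2+T)$. By (\ref{prop}) and (\ref{polar}),
\[
\frac1{2\eK_*}\le-\operatorname{sgn}(\beta)\,\dot X_*+\max\{0,1-|\beta|\}.
\]
Multiply this by $k_*$ and integrate over the times with $X_*<X_T$. The sign of $\beta$ changes at most once, and $\int\max\{0,1-|\beta|\}\,d\tau\le2$. Hence
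\[
\int k_*\eK_*^{-1}\,d\tau\le C\max\Phi+C\le C\log(2+T).
\]

Now (\ref{J1}) gives $J_1\le C(1+T)^C\delta_*$. The same bound follows for $|Z-Z_*|/|Z_*|$, because $|d\psi/d\chi|\le1$. Integrating the first estimate of (\ref{main}), we obtain it for $|\log(M/M_*)|$ and for $|\Theta-\Theta_*|/\max M_*$, and then for $p=Z/(\sqrt\kappa M^2)$. Under the hypothesis, with a sufficiently large constant, these bounds are smaller than $1/2$. So the interval on which we worked is the whole one.
\end{proof}

Part (a) determines the pinching parameter up to a bounded factor when $T$ and $D_i$ are bounded, however small the parameter is. Part (b) loses only a power of $T$. For instance, follow the branch $k>0$ of (\ref{example}) into the past, with $k_i$ and $D_i$ fixed and $M_i\to\infty$. The relative error of $M$ then tends to zero while the bridge opens from the modulus $M_i$ down to a fixed power of $\log M_i$.

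\subsection{double torus universe}

Consider the surfaces of \cite{S2}, two square tori sewn by $z_1z_2=\epsilon$. They have the automorphism $(z_1,z_2)\mapsto(iz_1,-iz_2)$. Its eigenvalues on the holomorphic 1-forms are $i$ and $-i$, as is seen in the limit $\epsilon\to0$. In genus two the HQDs are spanned by products of 1-forms, so the invariant HQDs form a single complex line. As $\epsilon\to0$ this line tends to that of $\wp(z)dz^2$ on each torus, which is the leading term of the mode $\varphi_{12}$ of \cite{S2}.

By uniqueness of the evolution, symmetric data remain symmetric. Therefore the restriction to this one HQD is exact. Its variables are $\zeta$ and $p$, and Theorems 1--3 give their motion for small $\epsilon$.

Without symmetry, suppose that all $3g-3$ curves of a pants decomposition are short, three for the double torus. Take the marked points of each curve from the adjacent pairs of pants. Then $\Theta$ differs from the Fenchel--Nielsen twist, measured in turns, by a function of the lengths, so the $3g-3$ numbers $\zeta$ are coordinates on Teichm\"uller space. The periods $p$ are proportional to the pairings of the HQD with the twist vector fields, which form a complex basis of the tangent space \cite{Wol82}. They are therefore coordinates on the space of HQDs. Theorem 1 applies to each curve separately. Within its error, the whole $(12g-12)$-dimensional system splits into $3g-3$ independent bridge systems, each solved by Theorem 2.

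\section{summary and discussions}

We have shown that a narrow bridge in a closed vacuum universe moves according to the Hamiltonian (\ref{ham}), up to the error (\ref{main}). The bridge system is solved by elliptic integrals for every cosmological constant. It interpolates between the Weil--Petersson motion at small momentum and the geodesic motion of the torus type at large momentum.

The result concerns the regime $M\gg\log(\kappa A)$. It is not a closed formula for the Hamiltonian on the whole phase space, and it does not determine the motion of a handle which is not itself pinched. Theorem 3 covers the whole expanding future for $\Lambda>0$ when $M_i$ is large, because $T$ stays bounded there. For $\Lambda=0$ it covers only finite intervals of $s$. The bounded error in $\zeta$ depends on the choice of the marked points and on the rest of the surface, and computing it would be the next step toward the coupling between the bridge and the handles.

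\section*{Appendix. estimates on the bridge}

We prove the Lemma. By (\ref{fourier}) and $\|Q\|_1\le\theta e^D$, we can choose $C_1$ so large that
\begin{equation}
|Q-P|+|Q_z|\le\theta e^{-\pi d}\qquad(d\ge d_1/2).\label{A1}
\end{equation}
We enlarge $C_1$, and then $C_2$, when necessary. If $k\le1/2$, then $a\le1$. Otherwise $a\le2|P|\le2e^D$. Thus $1+a\le e^{d_1}$.

We have $\sn t\ge\tanh t$ on $[0,\eK]$, $\sn t\le\sin t$ on $[0,\pi/2]$, and $\sn t\le1$. Together with $\coth^2t\le t^{-2}+1$ and $\sin^{-2}t\ge t^{-2}+1/3$, these give
\begin{equation}
d^{-2}+a/3\le H_0\le d^{-2}+a .\label{A2}
\end{equation}

\paragraph{Barrier.}
Let $\alpha=\min(1,\sqrt a)$ and $G(x)=\sinh(\alpha d_1/2)/\sinh(\alpha x/2)$ for $x\ge d_1$. Then
\[
G''\le\Big(\frac{\alpha^2}4+\frac2{x^2}\Big)G,\qquad e^{-(x-d_1)}\le G\le\min\Big\{\frac{d_1}x,\ e^{-\alpha(x-d_1)/2}\Big\}.
\]
By (\ref{A2}), $-G''+2H_0G\ge\frac5{12}aG$. Hence $W_1=10G-e^{-x}$ is positive and satisfies
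\[
-W_1''+2H_0W_1\ge\tfrac{25}6aG+e^{-x}(1-2d^{-2}-2a)\ge4aG+\tfrac12e^{-x}.
\]
On $d\ge d_1$ put $W=W_1(x)+W_1(M-x)\le20$ and $\Omega=W/(1+W)$. Then $\Omega\ge0.9$ at $d=d_1$, $\Omega\le20G(d)$, and
\begin{equation}
-\Omega''+2H_0(1-\Omega)\Omega\ge\frac{-W''+2H_0W}{(1+W)^2}\ge c\,(a\Omega+e^{-d}).\label{A3}
\end{equation}
If $\alpha d_1\ge1$, then $\int_{d_1}^\infty G\,dx\le2/\alpha\le2d_1$. If $\alpha d_1<1$, then $a=\alpha^2$ and
\[
\int_{d_1}^\infty ax^2G\,dx\le d_1\int_0^\infty\frac{t^2\,dt}{\sinh(t/2)}.
\]
So $\Omega$ has the stated properties.

\paragraph{Conformal factor.}
Put $f=u-u_0$. We first bound $f$ on $d=d_1$. If $ad_1^2\le1$, then $H\ge d^{-2}\ge H_0/2$. If $ad_1^2>1$, then $\eK=\sqrt aM/2\ge C_2/2$, so $k\ge0.95$. In this case $H\ge|Q|\ge0.9a\ge0.45H_0$ by (\ref{A1}). In both cases $f\ge-0.4$.

For the upper bound, take the disk of radius $d_1/2$ around the point in the covering strip, and let $\rho_1$ be its complete hyperbolic metric. At a maximum of $H/\rho_1$ we have $H-L\le\rho_1$, and so $H\le\rho_1+|Q|$. Since $\rho_1$ is smallest at the center, we get $H\le16/d_1^2+\sup|Q|\le17H_0$ there. Thus $-\Omega/2\le f\le2\Omega$ on $d=d_1$.

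On $d\ge d_1$, (\ref{mp}) and (\ref{A1}) give
\begin{equation}
L=L_0e^{-2f}+{\cal R},\qquad|{\cal R}|\le\frac{|Q-P|\,(2|Q|+|Q-P|)}{H}\le3\theta^2e^{-\pi d},\label{A4}
\end{equation}
and $f$ satisfies
\[
\Delta f=H_0(e^{2f}-1)+L_0(1-e^{-2f})-{\cal R}.
\]
At an interior positive maximum of $f-2\Omega$ we would have $2\Omega''\ge4H_0\Omega-3e^{-\pi d}$. At an interior negative minimum of $f+\Omega/2$ we would have
\[
-\tfrac12\Omega''\le H_0(e^{-\Omega}-1)+3e^{-\pi d}\le-H_0\Omega(1-\Omega)+3e^{-\pi d}.
\]
Both contradict (\ref{A3}) when $d_1$ is large. Hence $-\Omega/2\le f\le2\Omega$ on all of $d\ge d_1$. In particular $H\ge H_0(1-\Omega)$. On the middle circle $H\le Ca$, so $ak=|P|\le C\theta a$.

\paragraph{Lapse.}
The difference of the lapses satisfies
\[
\big(-\Delta+2(H+L)\big)(\nu-\nu_0)=2(L-L_0)n_0-2(H-H_0)\nu_0 .
\]
By (\ref{nu0}), (\ref{A4}) and $L_0\le ak^2\le C\theta^2a$, the right-hand side is at most $C\theta^2(a\Omega+e^{-d})$ in absolute value. On $d=d_1$ we have $|\nu-\nu_0|\le C\theta^2$. By (\ref{A3}) and $H\ge H_0(1-\Omega)$, the functions $\pm C\theta^2\Omega$ are barriers, which proves $|\nu-\nu_0|\le C\theta^2\Omega$.

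\paragraph{Gradients.}
Take a disk of radius $1/(2\sqrt a)\le M/2\pi$ centered on the middle circle. On it $d\ge M/4$, $H_0\le Ca$, $\Omega\le C\delta$ and $e^{-d}\le Ca\delta$. So $|f|\le C\delta$ and $|\Delta f|\le Ca\delta$, and the same bounds hold for $\nu-\nu_0$ with a factor $\theta^2$. Since $u_0'=\nu_0'=0$ on the middle circle, the interior gradient estimate for the Poisson equation \cite{GT} gives the bounds for $\nabla u$ and $\nabla\nu$.

Finally, $u_y$ has zero mean and satisfies
\[
\Delta u_y=2(H+L)u_y-(|Q|^2)_y/H ,
\]
where the last term is at most $2e^{-\pi d}$ in absolute value. By Wirtinger's inequality, $I(x)=\av{u_y^2}$ satisfies
\[
I''\ge2\av{u_{yy}^2}+2\av{u_y\Delta u_y}\ge(8\pi^2-1)I-4e^{-2\pi d}\ge64I-4e^{-2\pi d}.
\]
On $d=d_1+1$, the gradient estimate for $f$ on unit disks gives $I\le C(1+a)^2$. The maximum principle then yields
\[
I\le C(1+a)^2\big(e^{-6(x-d_1)}+e^{-6(M-x-d_1)}\big).
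\]
The coefficient $H+L$ is at most $C(1+a)$. Interior estimates on disks of radius $(1+a)^{-1/2}$ therefore give, on the middle circle,
\[
|u_y|+|u_{xy}|\le C(1+a)^2e^{3d_1-3M/2}\le Ce^{5d_1-3M/2}.
\]
This is at most $e^{-5M/4}$ when $C_2$ is large, and the Lemma is proved.

\begin{thebibliography}{99}
\bibitem{Mon} V. Moncrief, J. Math. Phys. {\bf 30} (1989) 2907.
\bibitem{HN} A. Hosoya and K. Nakao, Class. Quantum Grav. {\bf 7} (1990) 163.
\bibitem{FS} Y. Fujiwara and J. Soda, Prog. Theor. Phys. {\bf 83} (1990) 733.
\bibitem{Wit} E. Witten, Nucl. Phys. B {\bf 311} (1988) 46.
\bibitem{Mess} G. Mess, Geom. Dedicata {\bf 126} (2007) 3.
\bibitem{AMT} L. Andersson, V. Moncrief and A. J. Tromba, J. Geom. Phys. {\bf 23} (1997) 191, arXiv:gr-qc/9610013.
\bibitem{Car} S. Carlip, Quantum gravity in 2+1 dimensions, arXiv:2312.12596.
\bibitem{OI} T. Okamura and H. Ishihara, Phys. Rev. D {\bf 46} (1992) 572.
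\bibitem{BG} R. Benedetti and E. Guadagnini, Cosmological time in (2+1)-gravity, arXiv:gr-qc/0003055.
\bibitem{And} L. Andersson, Comm. Anal. Geom. {\bf 13} (2005) 963.
\bibitem{Bel} M. Belraouti, Asymptotic behavior of Cauchy hypersurfaces in constant curvature space-times, arXiv:1503.06343.
\bibitem{Mond} P. Mondal, Big-bang limit of 2+1 gravity and Thurston boundary of Teichm\"uller space, arXiv:2002.03551.
\bibitem{BMM} M. Belraouti, A. Mesbah and L. Messaci, Asymptotic behavior of Moncrief lines in constant curvature space-times, preprint.
\bibitem{Puz} R. Puzio, The Gauss map and 2+1 gravity, arXiv:gr-qc/9403012.
\bibitem{S1} M. Siino, Dynamical degrees of freedom for higher genus Riemann surface in (2+1)-dimensional general relativity, arXiv:1509.02266.
\bibitem{S2} M. Siino, Dynamical deformation of 2+1 dimensional double torus universe, arXiv:1709.06712.
\bibitem{Wolf} M. Wolf, J. Differential Geom. {\bf 33} (1991) 487.
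\bibitem{KPW} A. Kaushal, N. S. Prabhakar and S. R. Wadia, 2+1 dimensional gravity in AAdS spacetimes with spatial wormhole slices: reduced phase space dynamics and the BTZ black hole, arXiv:2510.21923.
\bibitem{Bus} P. Buser, {\it Geometry and Spectra of Compact Riemann Surfaces} (Birkh\"auser, 1992), Chapter 4.
\bibitem{Wol90} S. A. Wolpert, J. Differential Geom. {\bf 31} (1990) 417.
\bibitem{AB} L. Ahlfors and L. Bers, Ann. of Math. {\bf 72} (1960) 385.
\bibitem{BTZ} M. Ba\~nados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett. {\bf 69} (1992) 1849.
\bibitem{KS} K. Krasnov and J.-M. Schlenker, Geom. Dedicata {\bf 126} (2007) 187.
\bibitem{Mas} H. Masur, Duke Math. J. {\bf 43} (1976) 623.
\bibitem{Wol82} S. A. Wolpert, Ann. of Math. {\bf 115} (1982) 501.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order} (Springer, 2001).
\end{thebibliography}

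\end{document}
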